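% Claude. Autonomous unpublished manuscript
\input amstex
\documentstyle{amsppt}
\CenteredTagsOnSplits \NoRunningHeads
\def\zz{\bold{z}}
\topmatter
\title Weighted counting in sparse systems of equations via the largest coefficient \endtitle
\abstract Let $X$ be the set of 0-1 solutions of a homogeneous linear system in which each equation involves at most $r$ variables and each variable enters at most $c$ equations. Barvinok and Regts proved that the generating polynomial $w(X)$ of $X$ does not vanish when its arguments satisfy $|w_j| \leq 0.46/(r\sqrt{c})$. We give a short proof that uses only the triangle inequality: $w(X)$ is the constant term of a non-zero Laurent polynomial, and no other coefficient can be the largest one in absolute value. The proof works for $|w_j| \leq (\ln 2)/r$, whatever the value of $c$, which is optimal up to a constant factor. It covers linear codes as well. We also recover the approximation algorithm for $w(X)$, now in polynomial time as soon as $r$ alone is fixed.
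\endabstract
\endtopmatter
\document

\head 1. Weights of solution sets \endhead

\subhead (1.1) The weight of the 0-1 solutions \endsubhead
Let $A=(a_{ij})$ be an $m \times n$ integer matrix and let $w_1, \ldots, w_n$ be complex numbers. The {\it weight} of a finite set $X$ of vectors $x=(\xi_1, \ldots, \xi_n)$ is
$$w(X)=\sum_{x \in X}\ \prod_{j:\ \xi_j \ne 0} w_j, \tag1.1.1$$
where an empty product equals 1. We prove the following.

\proclaim{(1.2) Theorem} Suppose that each row of $A$ has at most $r$ non-zero entries, where $r \geq 2$, and let
$$X=\bigl\{x \in \{0,1\}^n:\ Ax=0\bigr\}.$$
If
$$|w_j| \ \leq \ {\ln 2 \over r} \quad \text{for} \quad j=1, \ldots, n,$$
then $w(X) \ne 0$.
\endproclaim

The main theorem of Barvinok and Regts, Theorem 1.2 of \cite{BR19}, reaches the same conclusion when, in addition, each column of $A$ has at most $c$ non-zero entries, $c \geq 1$, and $|w_j| \leq 0.46/(r \sqrt{c})$. Since $\ln 2 > 0.69$, it is a special case of the theorem above. The radius $(\ln 2)/r$ cannot be replaced by any number larger than $1/(r-1)$, see Section 4.2.

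\subhead (1.3) Codes \endsubhead
Formula (1.1.1) also makes sense for vectors of residues modulo an integer $\kappa >1$, and the same proof applies to them.

\proclaim{(1.4) Theorem} Suppose that each row of $A$ has at most $r$ non-zero entries, where $r \geq 2$, and let
$$X=\bigl\{x \in ({\Bbb Z}/\kappa{\Bbb Z})^n:\ Ax \equiv 0 \mod \kappa \bigr\}.$$
If
$$|w_j| \ \leq \ {\ln 2 \over (\kappa-1) r} \quad \text{for} \quad j=1, \ldots, n,$$
then $w(X) \ne 0$.
\endproclaim

This contains Theorem 1.6 of \cite{BR19}, where the radius is $0.46/\bigl((\kappa-1) r \sqrt{c}\bigr)$.

\subhead (1.5) Approximating $w(X)$ \endsubhead
Fix $0< \beta < \ln 2$, for example $\beta=0.69$, and suppose that the weights satisfy the above bounds with $\beta$ in place of $\ln 2$. Let $c$ bound the number of non-zero entries in a column of $A$ and let $0< \epsilon \leq 1/2$. In Section 5 we compute $w(X)$ within relative error $\epsilon$, that is, $\ln w(X)$ within additive error $\epsilon$. For the set of Theorem 1.2 this takes
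$$c \cdot r^{O(\ln n - \ln \epsilon)}$$
time, compared with $(rc)^{O(\ln n-\ln \epsilon)}$ in \cite{BR19}. For the set of Theorem 1.4 it takes $c \cdot (\kappa r)^{O(\ln n-\ln \epsilon)}$ time, and the bound $(rc)^{O(\ln \kappa n - \ln \epsilon)}$ stated in \cite{BR19} holds too. The implied constants depend only on $\beta$.

\subhead (1.6) Earlier work \endsubhead
As in \cite{BR19}, we start by writing $w(X)$ as the constant term of a product $q$ of Laurent polynomials. Barvinok and Regts then regard the constant term as an integral over a torus and truncate the series for $\ln q$. They control the arguments of partial integrals by an induction on two interlocking statements, using a geometric lemma and a trigonometric inequality, and remove the truncation by the Hurwitz Theorem. Barvinok \cite{Ba24} extended that method to general product spaces and showed that in such generality a square root loss cannot be avoided.

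Casel, Fischbeck, Friedrich, G\"obel and Lagodzinski \cite{C+22} treated $w(X)$ as a polymer model and applied the Koteck\'y--Preiss theorem. They improved on \cite{BR19} for hypergraph matchings, but their general bound is weaker. For even subgraphs of a graph, a special case of Theorem 1.4 with $\kappa=c=2$, Patel, Regts and Stam \cite{P+23} used block decompositions to obtain the radius $(1-o(1))/(r-1)$, which exceeds ours for large $r$.

Our proof picks a variable occurring in a given monomial and splits off the factors of $q$ that contain it. This step is classical in statistical physics. It underlies the equation of Gruber and Merlini \cite{GM73} for correlation functions, which Israel \cite{Is76} extended to spins acted on by compact groups in order to prove high-temperature analyticity. The recursion (5.2.1) in our algorithm is an equation of this kind. In coding theory, a similar step of branching on a violated parity check bounds the number of short irreducible codewords in terms of the row weights alone, see Dumer, Kovalev and Pryadko \cite{D+15}. Thus the mechanism that removes $c$ has precedents. What appears to be new is that, after this step, a comparison of two coefficients finishes the proof. No induction, infinite series, fixed point or limit is needed.

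\subsubhead Organization \endsubsubhead
Section 2 gives two applications. The complete proof of Theorems 1.2 and 1.4 consists of Section 3 and Section 4.1, and it uses no outside results. The algorithm is in Section 5.

\head 2. Two combinatorial applications \endhead

Both encodings below come from Section 2 of \cite{BR19}. Only the bounds change.

\subhead (2.1) Hypergraph matchings \endsubhead
Let $M_0$ be a perfect matching in a hypergraph with degrees at most $d$, where $d \geq 2$. Describe a set $M$ of edges by the indicator vector $(\xi_e)$ of the symmetric difference $M \triangle M_0$. Then $M$ is a perfect matching exactly when, at each vertex, the variable of the edge from $M_0$ equals the sum of the variables of the other edges. By Theorem 1.2, the sum of $\omega^{|M \triangle M_0|}$ over all perfect matchings $M$ is non-zero for $|\omega| \leq (\ln 2)/d$, whatever the sizes of the edges. For edges of size at most $k$, the theorem of \cite{BR19} gives the radius $0.46/(d\sqrt{k})$.

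\subhead (2.2) The Potts model \endsubhead
Consider a connected graph whose first integer homology group is generated by given cycles of length at most $r$. Up to an explicit factor, the partition function of the ferromagnetic $\kappa$-color Potts model at inverse temperature $\lambda$ is the weight of a code with one equation per generating cycle and with $w_j=e^{-\lambda}$, see Section 2.5 of \cite{BR19}. For fixed $\kappa$ and $r$ we can therefore approximate it in polynomial time when $e^{\lambda} \geq (\kappa-1) r/0.69$. For the simply connected regions of ${\Bbb Z}^d$ considered there we have $r=4$, so $\lambda \geq 1.76+\ln(\kappa-1)$ suffices in every dimension.

\head 3. The largest coefficient of a product \endhead

\subhead (3.1) Laurent polynomials \endsubhead
Let $G$ be ${\Bbb Z}$ or ${\Bbb Z}/\kappa {\Bbb Z}$. By a {\it Laurent polynomial} in $z_1, \ldots, z_m$ we mean a finite formal sum
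$$p=\sum_{a \in G^m} p[a]\, \zz^a \quad \text{with} \quad p[a] \in {\Bbb C},$$
where monomials multiply by the rule $\zz^a \zz^b=\zz^{a+b}$. The monomial $\zz^a$ {\it contains} $z_i$ if the $i$-th coordinate of $a$ is non-zero in $G$. We call $p$ {\it free of} $z_i$ if $p[a]=0$ for all such $a$. The norm $\|p\|=\sum_a |p[a]|$ satisfies $\|ph\| \leq \|p\| \|h\|$ and
$$\bigl|(ph)[b]\bigr| \ \leq \ \|p\| \max_a \bigl|h[a]\bigr|. \tag3.1.1$$
Both inequalities are immediate from $(ph)[b]=\sum_a p[a]\, h[b-a]$.

\proclaim{(3.2) Theorem} Let $q=(1+p_1) \cdots (1+p_n)$, where $p_j$ are Laurent polynomials with $\|p_j\|<1$. Suppose that for each $i=1, \ldots, m$ there is a set $J_i \subset \{1, \ldots, n\}$ such that $p_j$ is free of $z_i$ for $j \notin J_i$ and
$$\prod_{j \in J_i} \bigl(1+\|p_j\|\bigr) \ < \ 2. \tag3.2.1$$
Then $|q[b]| < |q[0]|$ for all $b \ne 0$. In particular, $q[0] \ne 0$.
\endproclaim

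\demo{Proof} Substituting $z_1=\ldots=z_m=1$ makes every factor of $q$ a non-zero number, so $q \ne 0$. Some coefficient of $q$ is the largest in absolute value. Hence it suffices to find, for every $b \ne 0$, a vector $d$ with $|q[d]| > |q[b]|$.

Choose a variable $z_i$ contained in $\zz^b$ and write $q=(1+u)h$, where
$$1+u=\prod_{j \in J_i} (1+p_j) \quad \text{and} \quad h=\prod_{j \notin J_i} (1+p_j).$$
Expanding the first product and using (3.2.1), we get $\|u\|<1$. The polynomial $h$ is non-zero and free of $z_i$. Let $h[d]$ be its coefficient of the largest absolute value $M>0$, so that $\zz^d$ does not contain $z_i$.

Write $u=u_0+u_1$, where $u_1$ collects the terms of $u$ that contain $z_i$. Then $\|u_0\|+\|u_1\|=\|u\|<1$. In the decomposition
$$q=(h+u_0 h)+u_1 h,$$
the first summand is free of $z_i$, while every term of the second contains $z_i$. Hence $q[d]=h[d]+(u_0h)[d]$ and $q[b]=(u_1h)[b]$. By (3.1.1),
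$$\bigl|q[d]\bigr| \ \geq \ \bigl(1-\|u_0\|\bigr) M \ > \ \|u_1\|\, M \ \geq \ \bigl|q[b]\bigr|,$$
as required. \qed
\enddemo

\head 4. Proofs of Theorems 1.2 and 1.4 \endhead

\subhead (4.1) The proofs \endsubhead
For Theorem 1.2, let $G={\Bbb Z}$ and $t=1$. For Theorem 1.4, let $G={\Bbb Z}/\kappa{\Bbb Z}$ and $t=\kappa-1$. Regard the columns $a_1, \ldots, a_n$ of $A$ as elements of $G^m$ and set
$$p_j=w_j\left(\zz^{a_j}+ \ldots + \zz^{t a_j}\right) \quad \text{and} \quad J_i=\{j:\ a_{ij} \ne 0\}. \tag4.1.1$$
Multiplying out, we obtain
$$q=\prod_{j=1}^n (1+p_j)=\sum_{x \in \{0, \ldots, t\}^n} \zz^{Ax} \prod_{j:\ \xi_j \ne 0} w_j,$$
so $q[0]=w(X)$. The polynomial $p_j$ is free of $z_i$ for $j \notin J_i$. Moreover, $\|p_j\| \leq t|w_j| \leq (\ln 2)/r<1$ and $|J_i| \leq r$, so
$$\prod_{j \in J_i} \bigl(1+\|p_j\|\bigr) \ \leq \ \left(1+{\ln 2 \over r}\right)^r \ < \ 2.$$
Theorem 3.2 gives $w(X) \ne 0$. \qed

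\subhead (4.2) How large the radius can be \endsubhead
Take the complete rooted tree of depth $k$ in which every non-leaf vertex has $r-1$ children. Introduce a 0-1 variable for each vertex, and require the variable of each non-leaf vertex to equal the sum of the variables of its children. There are $r$ variables per equation and at most 2 equations per variable. The non-zero solutions are the indicators of the paths from the root to a leaf. If all weights equal $\omega$, then
$$w(X)=1+(r-1)^k \omega^{k+1}.$$
The roots have absolute value $(r-1)^{-k/(k+1)}$, which tends to $1/(r-1)$ as $k$ grows.

\head 5. Computing $w(X)$ by a recursion \endhead

We keep the notation of Section 4.1 and assume that $|w_j| \leq \beta/(tr)$. The matrix $A$ is given by the lists of non-zero entries of its rows and columns, and we count arithmetic operations.

\subhead (5.1) Interpolation \endsubhead
The first step is Barvinok's interpolation method \cite{Ba16}. Let
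$$q_{\zeta}=\prod_{j=1}^n (1+\zeta p_j) \quad \text{and} \quad F(\zeta)=q_{\zeta}[0].$$
Then $F$ is a polynomial of degree at most $n$ with $F(0)=1$ and $F(1)=w(X)$. By Theorem 1.2 or 1.4, its roots $\zeta_{\nu}$ satisfy $|\zeta_{\nu}|>\gamma$, where $\gamma=(\ln 2)/\beta>1$. Hence for $|\zeta| \leq 1$ we have
$$\ln F(\zeta)=\sum_{\nu} \ln \left(1-{\zeta \over \zeta_{\nu}}\right)=\sum_{k \geq 1} f_k \zeta^k \quad \text{with} \quad |f_k| \leq n \gamma^{-k}.$$
So $f_1+ \ldots +f_s$ is within $n\gamma^{-s}/(\gamma-1)$ of $\ln w(X)$, and it remains to compute $f_1, \ldots, f_s$ for some $s=O(\ln n-\ln \epsilon)$.

\subhead (5.2) The recursion \endsubhead
We work with formal power series in $\zeta$. For $b \in G^m$, define numbers $R(b,k)$ by
$${q_{\zeta}[b] \over F(\zeta)}=\sum_{k \geq 0} R(b,k) \zeta^k.$$
Clearly, $R(0,0)=1$ and $R(0,k)=0$ for $k \geq 1$. If $b \ne 0$, choose a variable $z_i$ contained in $\zz^b$ and expand
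$$\prod_{j \in J_i} (1+\zeta p_j)^{-1}=1+\sum_{l \geq 1} v_{il}\, \zeta^l, \quad \text{where} \quad
v_{il}=(-1)^l \sum\Sb j_1, \ldots, j_l \in J_i \\ j_1 \leq \ldots \leq j_l \endSb p_{j_1} \cdots p_{j_l}.$$
The product of this series with $q_{\zeta}$ is free of $z_i$, so its coefficient of $\zz^b$ vanishes. Dividing that coefficient by $F(\zeta)$, we get
$$R(b,k)=-\sum_{l=1}^k \sum_a v_{il}[a]\, R(b-a,\, k-l) \quad \text{for} \quad b \ne 0. \tag5.2.1$$
In particular, $R(b,0)=0$. Next, we have
$$\zeta {\partial q_{\zeta} \over \partial \zeta}=q_{\zeta} \sum_{j=1}^n \sum_{l \geq 1} (-1)^{l-1} \zeta^l p_j^l.$$
Taking the coefficient of $\zz^0$ and dividing by $F(\zeta)$, we get
$$k f_k=\sum_{j=1}^n \sum_{l=1}^k (-1)^{l-1} \sum_a \bigl(p_j^l\bigr)[a]\, R(-a,\, k-l). \tag5.2.2$$
The algorithm evaluates (5.2.2) for $k=1, \ldots, s$, calling (5.2.1) recursively.

\subhead (5.3) Complexity \endsubhead
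Multiplied out, $v_{il}$ has at most $(tr)^l$ terms. Hence the largest number $N_k$ of calls needed to compute a value $R(b,k)$ satisfies
$$N_0=1 \quad \text{and} \quad N_k \ \leq \ 1+\sum_{l=1}^k (tr)^l N_{k-l}.$$
By induction, $N_k \leq (3tr)^k$. Since $p_j^l$ has at most $t^l$ terms, the algorithm makes $n(tr)^{O(s)}$ calls in all. Every vector $b$ that occurs is an integer combination of at most $s$ columns of $A$. We store it as a sorted list of its at most $cs$ non-zero coordinates, so a call costs $c s^{O(1)}$ operations. The total is
$$cn(tr)^{O(s)}=c \cdot (tr)^{O(\ln n-\ln \epsilon)}.$$
This proves the first two bounds of Section 1.5.

\subhead (5.4) Large moduli \endsubhead
When $\kappa$ is large, it is better to compute $f_1, \ldots, f_s$ by the standard reduction to connected sets, cf. \cite{PR17}. For $S \subset \{1, \ldots, n\}$, let $F_S$ be $F$ with $w_j$ replaced by 0 for $j \notin S$, and let
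$$\phi_S=\sum_{T \subset S} (-1)^{|S \setminus T|} \ln F_T.$$
View $\ln F$ as a power series in $\zeta w_1, \ldots, \zeta w_n$. By inclusion-exclusion, $\phi_S$ consists of the terms that involve exactly the variables indexed by $S$. Thus $\ln F=\sum_S \phi_S$, and $\phi_S$ is divisible by $\zeta^{|S|}$.

Call two columns adjacent if they have non-zero entries in a common row. If $S$ splits into non-empty parts $S_1$ and $S_2$ with no adjacencies between them, then $F_S=F_{S_1}F_{S_2}$ and hence $\phi_S=0$. So only connected sets of at most $s$ columns contribute to $f_1, \ldots, f_s$. Each of them is traced by a walk of fewer than $2s$ steps in a graph with degrees at most $rc$, so they can be listed in $n(rc)^{O(s)}$ time. Finally,
$$F_T(\zeta)=\sum_{U \subset T} K_U \prod_{j \in U} \zeta w_j \prod_{j \in T \setminus U} (1-\zeta w_j),$$
where $K_U$ is the number of $x \in X$ that vanish outside $U$. This number is read off from the Smith normal form of an integer matrix with at most $cs$ rows, at most $s$ columns and entries in $\{0, \ldots, \kappa-1\}$. The Smith normal form is computable in polynomial time \cite{KB79}. The total time is $n(rc)^{O(s)}(1+\ln \kappa)^{O(1)}$, which gives the last bound of Section 1.5.

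\Refs
\widestnumber\key{AAAA}

\ref\key{Ba16} \by A. Barvinok \book Combinatorics and Complexity of Partition Functions \bookinfo Algorithms and Combinatorics, 30 \publ Springer \yr 2016 \endref

\ref\key{Ba24} \by A. Barvinok \paper On the zeros of partition functions with multi-spin interactions \paperinfo arXiv:2406.04179 \yr 2024 \endref

\ref\key{BR19} \by A. Barvinok and G. Regts \paper Weighted counting of solutions to sparse systems of equations \jour Combinatorics, Probability and Computing \vol 28 \yr 2019 \pages 696--719 \finalinfo arXiv:1706.05423 \endref

\ref\key{C+22} \by K. Casel, P. Fischbeck, T. Friedrich, A. G\"obel and J.A.G. Lagodzinski \paper Zeros and approximations of Holant polynomials on the complex plane \jour Computational Complexity \vol 31 \yr 2022 \finalinfo arXiv:1905.03194 \endref

\ref\key{D+15} \by I. Dumer, A.A. Kovalev and L.P. Pryadko \paper Thresholds for correcting errors, erasures, and faulty syndrome measurements in degenerate quantum codes \jour Physical Review Letters \vol 115 \yr 2015 \pages 050502 \endref

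\ref\key{GM73} \by C. Gruber and D. Merlini \paper Spin-$1/2$ lattice system: duality transformation and correlation functions \jour Physica \vol 67 \yr 1973 \pages 308--322 \endref

\ref\key{Is76} \by R.B. Israel \paper High-temperature analyticity in classical lattice systems \jour Communications in Mathematical Physics \vol 50 \yr 1976 \pages 245--257 \endref

\ref\key{KB79} \by R. Kannan and A. Bachem \paper Polynomial algorithms for computing the Smith and Hermite normal forms of an integer matrix \jour SIAM Journal on Computing \vol 8 \yr 1979 \pages 499--507 \endref

\ref\key{PR17} \by V. Patel and G. Regts \paper Deterministic polynomial-time approximation algorithms for partition functions and graph polynomials \jour SIAM Journal on Computing \vol 46 \yr 2017 \pages 1893--1919 \endref

\ref\key{P+23} \by V. Patel, G. Regts and A. Stam \paper A near-optimal zero-free disk for the Ising model \paperinfo arXiv:2311.05574 \yr 2023 \endref

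\endRefs
\enddocument
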